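\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{On the reheating temperature beyond the thermal-mass threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Plasma masses can close the decay channel of the inflaton. Scatterings are
known to reopen it, but for charged scalar decay products the resulting rate
has only been estimated. We compute it at leading order in a gauge plasma.
The rate below threshold is gauge invariant, infrared finite, and of the same
order in the gauge coupling as the vacuum width. The reheating temperature
therefore leaves the threshold at a finite value of the inflaton coupling
$\mu$. It then grows as $\mu^2$ and later as $\mu^{4/5}$, with coefficients
that we determine, the second to logarithmic accuracy. Far beyond threshold
we also prove, for any collision term obeying detailed balance, that the
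reheating temperature has a sharp upper bound set by the plasma mass, that
its logarithmic derivative with respect to $\mu$ lies between $2/3$ and $2$,
and that the cooling has no plateau. We apply the results to gravitinos, to
the number of e-folds, and to superheavy dark matter.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The hot universe begins when the oscillating inflaton hands its energy to a
plasma. The temperature at which this transfer is completed, $T_{RH}$, enters
the abundance of many relics and the comparison of inflationary models with
data. For an inflaton $\phi$ of mass $M$ and vacuum width $\Gamma_0$, the
customary estimate \cite{book} is the temperature $T_0$ defined by
\begin{equation}
\Gamma_0=H_R(T_0),\qquad
H_R(T)=\left(\frac{8\pi^3g_*}{90}\right)^{1/2}\frac{T^2}{M_{Pl}},
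\end{equation}
where $g_*$ counts the relativistic degrees of freedom.

Kolb, Notari and Riotto \cite{knr} observed that the decay products have a
plasma mass $m=\kappa T$, with $\kappa$ of the order of a gauge coupling $g$.
The two-body decay then closes at
\begin{equation}
T_c=\frac{M}{2\kappa}.
\end{equation}
They concluded that the temperature stays on a plateau at $T_c$, and that
$T_{RH}\simeq T_c$ whenever $T_0>T_c$, whatever the inflaton coupling.

It has since been understood that the blocking is incomplete. Yokoyama
\cite{yok} showed that the thermal widths of the decay products allow
dissipation below threshold. Drewes and Kang \cite{dk} studied the scattering
channels in detail, mainly in scalar models. For gauge plasmas, Mukaida and
Nakayama \cite{mn} estimated the rate with Breit--Wigner propagators, and such
estimates remain in use \cite{mmn}. B\"odeker and Nienaber \cite{bn} stressed
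that inserting a width misses diagrams of the same order. They obtained the
leading-order rate for a purely scalar plasma in the limit of slow
oscillations. Banerjee, Nguyen and Tanin \cite{bnt} allowed faster
oscillations, in the relaxation-time approximation. To our knowledge there is
no leading-order result for the case that motivated Ref.~\cite{knr}, in which
the decay products are scalars with gauge interactions.

In this paper we supply that result. We take the coupling
$\mu\phi\chi^\dagger\chi$ to a charged scalar $\chi$, which is the only
renormalizable way for a singlet to decay into Standard Model fields. The
rate for $M<2m$ is given in Eq.~(\ref{main}). In the regime regarded as
blocked in Ref.~\cite{knr}, we find
\begin{equation}
\label{result}
T_{RH}=
\begin{cases}
\dfrac{\bar\gamma}{m}\,\dfrac{T_0^2}{M}\ \propto\ \mu^2,
 & M/g\ll T_{RH}\ll M/g^2,\\[3mm]
\left(\dfrac{64L^3}{\pi d}\,MT_0^4\right)^{1/5}\propto\ \mu^{4/5},
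 & M/g^2\ll T_{RH}\ll M/g^4 .
\end{cases}
\end{equation}
The pure numbers $\bar\gamma/m\sim g$ and $d\sim g^4$, and the logarithm $L$,
are given in Eqs.~(\ref{gbar}), (\ref{diff}) and (\ref{Rdiff}). Moreover, for
$T_{RH}\gg T_c$ and for any collision term,
\begin{equation}
\label{bounds}
T_{RH}\le\frac{T_0}{\sqrt{2\kappa}},\qquad
\frac23<\frac{\partial\ln T_{RH}}{\partial\ln\mu}<2,\qquad
-2<\frac{\partial\ln T_{RH}}{\partial\ln M}<0 .
\end{equation}
Thus $T_{RH}$ always depends on the coupling, and at fixed coupling it
\emph{decreases} with the inflaton mass.

Equations (\ref{result}) and (\ref{main}) are results of the weak-coupling
expansion. Equation (\ref{bounds}) is an exact consequence of the linearized
kinetic equation. Section II derives the rate and the temperature history.
Section III revisits the three applications of Ref.~\cite{knr}, and Sec.~IV
contains our conclusions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
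\section{Reheating with thermal masses and collisions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let ${\cal L}_{\rm int}=-\mu\phi\,O$ with $O=\chi^\dagger\chi$, where $\chi$
has $N$ complex components and a negligible vacuum mass. For each gauge factor
$\alpha$ we denote the coupling by $g_\alpha$, the Casimir of $\chi$ by
$C_\alpha$, and the Debye mass by $m_\alpha=r_\alpha m$. Quartic couplings and
squared Yukawa couplings are counted as $O(g^2)$, and running is neglected.
For the Higgs doublet, $N=2$, $C_2=3/4$, $C_1=1/4$,
$m_\alpha^2=\frac{11}{6}g_\alpha^2T^2$ and
$\kappa^2=(3g_2^2+g_1^2+4y_t^2+8\lambda)/16$.

As in Ref.~\cite{knr}, the plasma is thermal and the inflaton oscillates
rapidly in a quadratic potential. We also assume linear response. It is
enough that the amplitude $\phi_0$ satisfy $(\mu\phi_0/m^2)^2\ll g$, which
suppresses the simultaneous absorption of several inflatons. At the end of
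reheating $M\phi_0\sim g_*^{1/2}T^2$, so this is a fixed upper limit on
$\mu/M$. It also makes the thermal shifts of the inflaton mass and minimum
negligible. Since $T_0/M\propto(\mu/M)(M_{Pl}/M)^{1/2}$, it leaves ample room
for $T_0\gg T_c$ when the inflaton is light.

The inflaton then loses energy at the rate
\begin{equation}
\label{kubo}
\Gamma(T)=\frac{\mu^2}{2M}\left(1-e^{-M/T}\right)
\int d^4x\,e^{iMt}\langle O(x)O(0)\rangle\equiv\Gamma_0R(T),\qquad
\Gamma_0=\frac{N\mu^2}{16\pi M}.
\end{equation}
At one loop, for $T<T_c$,
\begin{equation}
\label{oneloop}
R=\coth\left(\frac{M}{4T}\right)\sqrt{1-\frac{T^2}{T_c^2}} .
\end{equation}
Our task is to find $R$ for $T>T_c$.

\subsection{The rate below threshold}

Consider first $M\sim gT$. Momenta of order $gT$ have occupation numbers
$T/E\sim1/g$, so Eq.~(\ref{oneloop}) is of order $1/g$, and each further soft
loop costs a factor $g^2T/m\sim g$. Hard thermal loops must be resummed
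\cite{bp}. For the scalar they give only the mass $m$, with no vertex
corrections \cite{krs}. Below threshold the one-loop term vanishes, and the
leading term is of order $g^0$ and has two loops. Quartic scattering first
appears at three loops. Yukawa interactions give the soft scalar self-energy an
imaginary part $O(g^4T^2)$, compared with $O(g^2Tm)$ from gauge-boson
exchange. Both are therefore of higher order.

The two-loop diagrams are the gauge-boson self-energy insertions, the exchange
of a gauge boson between the two scalar lines, tadpoles, and a chain of two
bubbles. A cut through two scalar lines alone has support at $M=0$ or
$M\ge2m$. For $0<M<2m$ only the cut through two scalars and one gauge boson
survives.

Let the cut scalars carry incoming momenta $P=(\epsilon,\bm p)$ and
$P'=(\epsilon',\bm p')$, with $\epsilon=\pm E$, $\epsilon'=\pm E'$ and
$E=(p^2+m^2)^{1/2}$. The signs account for scattering, pair creation and pair
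annihilation. The inflaton has $Q=(M,\bm 0)$, and the gauge boson carries away
$K=P+P'+Q=(k_0,\bm k)$. It can attach to either line, so it couples to
\begin{equation}
J^\nu=\frac{(P+Q-P')^\nu}{(P+Q)^2-m^2}-\frac{(P'+Q-P)^\nu}{(P'+Q)^2-m^2}.
\end{equation}
Each fraction gives unity when contracted with $K_\nu$. Hence $K\cdot J=0$ and
the result is gauge independent. The denominators are $M(M+2\epsilon)$ and
$M(M+2\epsilon')$, so that
\begin{equation}
\label{dipole}
\bm J=\frac{2k_0\,\bm q}{M(M+2\epsilon)(M+2\epsilon')},\qquad
\bm q=\bm p-\bm p' .
\end{equation}
The factor $k_0$ is the key to the calculation. In the gauge $A_0=0$ it turns
the gauge potential into the \emph{electric} field. Static magnetic
fluctuations, which make the perturbative width of a moving scalar infrared
divergent \cite{tt}, drop out. The cancellation requires the exchange diagram,
which is absent from a Breit--Wigner calculation.

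The longitudinal and transverse power spectra of the soft electric field are
\cite{lebellac}
\begin{gather}
S_L=-\frac{2T}{k_0}\,{\rm Im}\,\frac{k^2}{k^2+\Pi_L},\qquad
S_T=2Tk_0\,{\rm Im}\,\frac{1}{k^2-k_0^2+\Pi_T},\\
\Pi_L=m_\alpha^2f,\qquad \Pi_T=\frac{m_\alpha^2}{2}(1-wf),\qquad
f=1-\frac x2\ln\frac{x+1}{x-1},\qquad w=1-x^2,
\end{gather}
where $x=k_0/k$ and $k_0\to k_0+i0$. They are nonnegative, contain both the
plasmon poles and the Landau cut, and satisfy
\begin{equation}
\label{sumS}
\int\frac{dk_0}{2\pi}S_L=\frac{Tm_\alpha^2}{k^2+m_\alpha^2},\qquad
\int\frac{dk_0}{2\pi}S_T=T .
\end{equation}

Each cut scalar line contributes $\sum_{\epsilon}\int_{\bm p}T/2E^2$, where
$\int_{\bm p}=\int d^3p/(2\pi)^3$. The cut gauge line contributes
$S_{L,T}/k_0^2$, and the prefactor in Eq.~(\ref{kubo}) is $\mu^2/2T$.
Therefore
\begin{equation}
\label{sixdim}
\Gamma=\frac{N\mu^2T}{2M^2}\sum_\alpha g_\alpha^2C_\alpha
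\sum_{\epsilon,\epsilon'}\int_{\bm p}\int_{\bm p'}
\frac{q_L^2S_L+q_T^2S_T}{E^2E'^2(M+2\epsilon)^2(M+2\epsilon')^2},
\end{equation}
where $q_L$ and $q_T$ are the components of $\bm q$ along and across $\bm k$.

Now set $\nu=\epsilon+\epsilon'$ and $z=\epsilon-\epsilon'$. Then
$d^3p\,d^3p'=4\pi^2EE'\,k\,dk\,d\nu\,dz$ and $4EE'=|z^2-\nu^2|$, while
\begin{equation}
q_L^2=\frac{\nu^2z^2}{k^2},\qquad
q_T^2=\frac{(k^2-\nu^2)(z^2-k^2)}{k^2}-4m^2 .
\end{equation}
The physical region is $q_T^2\ge0$, and the integrand is even in $z$. We
obtain our central formula,
\begin{equation}
\label{main}
R=\frac{4T}{\pi^3M}\sum_\alpha g_\alpha^2C_\alpha
\int_0^\infty k\,dk\int_{-\infty}^\infty d\nu\int_0^\infty dz\,\theta(q_T^2)\,
\frac{q_L^2S_L(M+\nu,k)+q_T^2S_T(M+\nu,k)}
{|z^2-\nu^2|\,[z^2-(M+\nu)^2]^2}.
\end{equation}
It equals $(T/m)^2\sum_\alpha g_\alpha^2C_\alpha$ times a function of $M/m$
and $r_\alpha$. At fixed $T/T_c$ it therefore has a nonzero limit as $g\to0$.

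The integral converges for every $0<M<2m$. Take $E\le E'$, so that
$E'\ge(k+m)/3$, $q_T\le2E$ and $|q_L|\le2E'$. Also
$|M+2\epsilon|\ge(2-M/m)E$, and likewise for $\epsilon'$. Uniformly in $\nu$,
the $z$ integrals multiplying $S_T$ and $S_L$ are then bounded by constants
times
\begin{equation}
\int\frac{dE}{EE'^3}\lesssim\frac{\ln(2+k/m)}{(k+m)^3},\qquad
\int\frac{dE}{E^3E'}\lesssim\frac{1}{m^2(k+m)},
\end{equation}
respectively. The $\nu$ integral is done with Eq.~(\ref{sumS}), and the $k$
integral converges at both ends. Momenta above $\Lambda$ contribute a fraction
$O[(m/\Lambda)\ln(\Lambda/m)]$, so the hard region $\Lambda\sim T$ is
subleading.

The threshold provides a check. As $\delta=2m-M\to0$, Eq.~(\ref{sixdim}) is
dominated by one scalar created almost at rest, for which
$M+2\epsilon\simeq-(\delta+p^2/m)$. Using
$\int_{\bm p}(p^2+m\delta)^{-2}=1/(8\pi\sqrt{m\delta})$ we find
\begin{equation}
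R\to\frac Tm\frac{\Gamma_\chi}{\sqrt{m\delta}},\qquad
\Gamma_\chi=\sum_\alpha g_\alpha^2C_\alpha\sum_{\epsilon'}\int_{\bm k}
\frac{k^2S_L(m+\epsilon',k)}{4E'^2(m+\epsilon')^2}.
\end{equation}
Here $\Gamma_\chi\sim g^2T$ is the interaction rate of a scalar at rest. This
is exactly the tail of Eq.~(\ref{oneloop}) with $M\to M+i\Gamma_\chi$, so the
Breit--Wigner prescription is recovered near threshold. Equation (\ref{main})
applies outside the narrow region $\delta\lesssim g^2T$.

Deep below threshold the result is different. From now on we take
$m_\alpha^2<8m^2$ in explicit formulas, as holds in the Standard Model. Since
a plasmon has $k_0^2-k^2\le m_\alpha^2/2$, it cannot then decay into two
scalars. For $M\ll m$ only the Landau cut remains, on which
\begin{equation}
\label{cut}
S_L=\frac{\pi Tm_\alpha^2k}{|k^2+\Pi_L|^2},\qquad
S_T=\frac{x^2}{2w}\,\frac{\pi Tm_\alpha^2k}{|k^2+\Pi_T/w|^2}.
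\end{equation}
With $\nu=xk$, $z=uk$ and $u_0^2=1+4m^2/(wk^2)$, Eq.~(\ref{main}) becomes
\begin{gather}
\label{tail}
R=\frac{\bar\gamma\,T}{mM},\\
\label{gbar}
\bar\gamma=\frac{8mT}{\pi^2}\sum_\alpha g_\alpha^2C_\alpha m_\alpha^2
\int_0^\infty\! dk\int_0^1\! dx\,x^2\int_{u_0}^\infty\!\frac{du}{(u^2-x^2)^3}
\left[\frac{u^2}{|k^2+\Pi_L|^2}+\frac{u^2-u_0^2}{2|k^2+\Pi_T/w|^2}\right].
\end{gather}

This coefficient has an elementary lower bound. The inequalities
$x\le{\rm artanh}\,x\le x/w$ give $2w-1\le w\,{\rm Re}f\le w^2$. Together with
${\rm Im}f=\pi x/2$ they imply $|wf|\le1$. Both moduli in Eq.~(\ref{cut}) are
therefore at most $k^2+m_\alpha^2/w$. Replacing $(u^2-x^2)^3$ by $u^6$, the
$u$ integral gives $(\frac13+\frac1{15})u_0^{-3}$. Setting $k=2mt/\sqrt w$ and
using $\int_0^1x^2w^{3/2}dx=\pi/32$, we obtain
\begin{gather}
\label{lower}
\bar\gamma\ge\frac{T}{80\pi}\sum_\alpha g_\alpha^2C_\alpha\,r_\alpha^2F(r_\alpha),\\
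F(r)=\int_0^\infty\frac{t^3\,dt}{(1+t^2)^{3/2}(t^2+r^2/4)^2}
=\frac{(3-\beta)\beta^{-1/2}\,{\rm artanh}\sqrt\beta-3}{2\beta^2},\qquad
\beta=1-\frac{r^2}{4}.
\end{gather}
For example, $F(2)=2/15$. For $r_\alpha\to0$ we have $F\simeq\ln(1/r)$, and
the bound becomes an equality at leading logarithm, because every step is
saturated in the range $m_\alpha\ll k\ll m$. In the same limit
$\Gamma_\chi\to\sum_\alpha g_\alpha^2C_\alpha T/4\pi$. The rate $\bar\gamma$
that controls reheating is thus not even proportional to the quasiparticle
width.

The same argument gives a floor for all $M<2m$. Keep in Eq.~(\ref{main}) only
the longitudinal term with $\nu=-xk$, $x>1/\sqrt5$ and $t>1$. There
$|\nu|>M/2$, so $|M+\nu|\le|\nu|$ and the estimates above still hold. Using
$t^2+r^2/4\le(1+t^2)\max(1,r^2/4)$,
\begin{align}
R&\ge\frac{T^2}{6\pi^2mM}\sum_\alpha g_\alpha^2C_\alpha
\min\left(r_\alpha^2,\frac{16}{r_\alpha^2}\right)
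\int_{1/\sqrt5}^1x^2w^{3/2}dx\int_1^\infty\frac{t^3\,dt}{(1+t^2)^{7/2}}
\nonumber\\
&>10^{-4}\,\frac{T^2}{mM}\sum_\alpha g_\alpha^2C_\alpha
\min\left(r_\alpha^2,\frac{16}{r_\alpha^2}\right).
\label{floor}
\end{align}
The two integrals equal $0.0735$ and $0.0825$. This floor is crude, but it
shows that no part of the forbidden region is suppressed by a power of $g$
relative to the vacuum width, as long as Eq.~(\ref{main}) applies.

\subsection{The kinetic regime}

When $M\lesssim g^2T$ a scalar collides at least once per oscillation, and
collisions must be resummed. For all $M\ll m$ this is done by the Boltzmann
equation \cite{jy,amy}, which we use as in Ref.~\cite{bn} but at finite
frequency.

The inflaton shifts the quasiparticle energies by $\mu\phi X$, where $X=1/2E$
for $\chi$ and $\chi^\dagger$, and $X=0$ for other species. The induced change
of the thermal masses is smaller by a factor $g$. Write each distribution as
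$n+n(1\pm n)\psi/T$, where $n$ is the equilibrium distribution at the
instantaneous energy. To linear order,
\begin{equation}
\label{boltz}
\dot\psi+{\cal C}\psi=\mu\dot\phi X .
\end{equation}
By detailed balance the collision operator ${\cal C}$ is self-adjoint and
nonnegative in the product
\begin{equation}
(A,B)=\frac1T\sum_{\rm species}\int_{\bm p}n(1\pm n)\,AB .
\end{equation}
Up to a total derivative, the power delivered to the plasma is
$\mu\dot\phi\,(X,\psi)$. The period average of $\dot\phi^2$ is $\rho_\phi$, so
\begin{equation}
\label{resolvent}
\Gamma=\mu^2\,{\rm Re}\left(X,\frac{1}{{\cal C}-iM}X\right)
=\mu^2\left(X,\frac{\cal C}{{\cal C}^2+M^2}X\right).
\end{equation}

We first draw the consequences that hold for any ${\cal C}$. Since $T$ is the
only scale of the plasma, the spectrum of ${\cal C}$ consists of rates $cT$
with $c$ independent of $T$. The spectral theorem turns Eq.~(\ref{resolvent})
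into
\begin{equation}
\label{sech}
R(T)=\frac12\int_{c>0}\frac{d\sigma(c)}{\cosh\ln(cT/M)},
\end{equation}
where $\sigma$ is a positive measure that does not depend on $T$. Such
superpositions are familiar from the theory of sound absorption \cite{ll}, and
a single term is the Lorentzian of Ref.~\cite{bnt}. What makes
Eq.~(\ref{sech}) useful here is that the total weight is known. From
$n(1+n)\le T^2/E^2$ and $\int_{\bm p}E^{-4}=1/8\pi m$,
\begin{equation}
\label{weight}
\int d\sigma\le\frac{16\pi}{N}(X,X)\le
\frac{16\pi}{N}\,\frac{NT}{2}\int_{\bm p}\frac1{E^4}=\frac1\kappa .
\end{equation}
Equality holds at leading order. Indeed $(X,X)$ is dominated by $p\sim m$,
whereas the conserved energy is carried by hard modes and removes only an
$O(1)$ weight. Conserved charges are odd under particle--antiparticle exchange
and do not overlap with $X$. Since $\cosh\ge1$ and $|\tanh|<1$,
\begin{equation}
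\label{general}
R\le\frac1{2\kappa},\qquad
-1<s\equiv\frac{d\ln R}{d\ln T}<1,\qquad
\int R\,d\ln T=\frac{\pi}{2\kappa}\,[1+O(g)] .
\end{equation}
The first bound is saturated at leading order by a single relaxation rate
equal to $M$. It cannot be improved without information on ${\cal C}$.

The last relation says that collisions can move the dissipation from one
temperature to another, but cannot change its total amount. The Bose-enhanced
decay, Eq.~(\ref{oneloop}) with $\coth(M/4T)\simeq4T/M$, has the same area
$\pi/2\kappa$. As a check, the two areas together reproduce the static
susceptibility of $O$, which is $N/8\pi\kappa$, through the Kramers--Kronig
relation.

For soft scalars the leading collisions are those of the previous subsection.
The same rules for cut lines give, for isotropic $\psi$,
\begin{equation}
\label{form}
(\psi,{\cal C}\psi)=\frac{NT}{4}\sum_\alpha g_\alpha^2C_\alpha
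\int_{\bm p}\int_{\bm p'}\frac{q_L^2S_L+q_T^2S_T}{E^2E'^2}
\left[\frac{\psi(p)-\psi(p')}{E-E'}\right]^2,
\end{equation}
with $k_0=E-E'$. Equations (\ref{resolvent}) and (\ref{form}) define the
leading-order rate at $M\sim g^2T$, where $R$ peaks at a value of order $1/g$.

For $M\gg g^2T$ they give $\Gamma=\mu^2(X,{\cal C}X)/M^2$. For $\psi=X$ the
squared bracket is $1/(4E^2E'^2)$, and we recover the $M\ll m$ limit of
Eq.~(\ref{sixdim}), including its normalization. The diagrammatic and kinetic
calculations thus agree where they overlap. They also identify $\bar\gamma$ as
the mean relaxation rate $(X,{\cal C}X)/(X,X)$.

\subsection{Momentum diffusion}

For $g^4T\ll M\ll g^2T$ the modes with $p\sim m$ follow the inflaton
adiabatically. Dissipation comes from the momentum $p_*$ whose relaxation rate
equals $M$, and $m\ll p_*\ll T$. Moore and Saremi \cite{ms} identified this
mechanism, and the resulting power of the frequency, in the bulk channel of
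QCD. For our operator the coefficient can be found in closed form.

For $p\gg m$, Eq.~(\ref{form}) has a logarithm from $m_\alpha\ll k\ll p$. In
that range the squared bracket is $\psi'(p)^2$, $q_L^2=4p^2x^2$ and
$q_T^2=4p^2w$, and the self-energies in Eq.~(\ref{cut}) can be dropped. Hence
\begin{equation}
q_L^2S_L+q_T^2S_T=\frac{6\pi Tm_\alpha^2p^2x^2}{k^3}.
\end{equation}
The Bose factors cancel the $p^2$ of phase space, and we are left with
diffusion on a half line:
\begin{equation}
\label{diff}
(\psi,\psi)=\frac{NT}{\pi^2}\int dp\,\psi^2,\qquad
(\psi,{\cal C}\psi)=\frac{NT}{\pi^2}\int dp\,D\,\psi'^2,\qquad
D=\frac{dT^3}{8\pi}\ln\frac pm,\qquad
d=\sum_\alpha g_\alpha^2C_\alpha\frac{m_\alpha^2}{T^2}.
\end{equation}

Define $p_*^2=D(p_*)/M$ and $L=\ln(p_*/m)$. The source $X=1/2p$ has weight
$L/2$ in the range $m<p<p_*$, over which $\psi$ is nearly constant. To leading
logarithm it therefore acts as a point source at the origin, and $D$ may be
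evaluated at $p_*$. The decaying solution of $({\cal C}-iM)\psi=X$, which has
$-D\psi'(0)=L/2$, is
\begin{equation}
\psi(p)=\frac{L}{2\sqrt{-iMD}}\exp\left(-p\sqrt{-iM/D}\right).
\end{equation}
Then $\Gamma=\mu^2(NT/\pi^2)(L/2)\,{\rm Re}\,\psi(0)$, which gives
\begin{equation}
\label{Rdiff}
R=8L^{3/2}\sqrt{\frac{M}{\pi dT}},\qquad
L\simeq\frac12\ln\frac{dT}{\kappa^2M}.
\end{equation}

The neglected terms are as follows. Integrating the diffusion equation below
$p_*$ gives $\psi(p)-\psi(0)\sim\psi(0)\,p/p_*$. This variation and the source
at $p\gtrsim p_*$ change $(X,\psi)$ by $O(1)$ times $\psi(0)$, compared with
$L\psi(0)$. Collisions with $k\sim p$ and the variation of $D$ near $p_*$ also
lack one power of $L$. Large-angle scattering, Yukawa processes and collinear
splitting act at rates of at most $g^4T^2/p$, up to logarithms. Integrated
over $p<p_*$, they remove a flux $g^4T^2\psi(0)$. This is smaller by $p_*/T$
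than the diffusive flux $D\psi(0)/p_*$.

A single relaxation rate of order $g^2T$ would give $\Gamma\propto1/T$ as soon
as $M\ll g^2T$. We find instead $\Gamma\propto T^{-1/2}$, up to logarithms.
The $1/T$ law sets in only for $M\ll g^4T$, where
$\Gamma\to\mu^2(X,{\cal C}^{-1}X)$.

\subsection{The temperature history}

We define $T_{RH}$ as the highest temperature at which $\Gamma=H_R$, that is,
\begin{equation}
\label{trh}
T_{RH}^2=T_0^2\,R(T_{RH}).
\end{equation}
At fixed $T/T_c$, the ratio $R$ is of order $1/g$ on the open side of the
threshold and of order $g^0$ on the closed side. At weak coupling there are
therefore three cases:
\[
\begin{array}{rcl}
\textrm{I:} & \quad T_0\ll g^{1/2}T_c\quad & T_{RH}\ll T_c,\\[1mm]
\textrm{II:} & \quad g^{1/2}T_c\ll T_0\ll T_c\quad & T_{RH}\simeq T_c,\\[1mm]
\textrm{III:} & \quad T_0\gg T_c\quad & T_{RH}\gg T_c .
\end{array}
\]
A reheating temperature fixed by the inflaton mass survives only in case II,
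where Bose enhancement drives the plasma up to the threshold. Case II ends at
a value of $T_0/T_c$ that stays finite as $g\to0$ and is determined by
Eq.~(\ref{main}). Equation (\ref{floor}) bounds this value explicitly.

In case III, inserting Eqs.~(\ref{tail}) and (\ref{Rdiff}) into
Eq.~(\ref{trh}) gives the two lines of Eq.~(\ref{result}). In both ranges
$R\gg1$ at weak coupling, so thermal effects \emph{raise} $T_{RH}$ above the
customary estimate. For $T_{RH}\gg M/g^4$ one reaches the known scaling
$T_{RH}\propto(\mu^2M_{Pl})^{1/3}$.

The general bounds follow from Eq.~(\ref{general}). The inequality
$R\le1/2\kappa$ gives $T_{RH}\le T_0/\sqrt{2\kappa}$. Since
$T_0^2\propto\mu^2/M$ and $R$ depends only on $T/M$, differentiating
Eq.~(\ref{trh}) gives
\begin{equation}
\frac{\partial\ln T_{RH}}{\partial\ln\mu}=\frac{2}{2-s},\qquad
\frac{\partial\ln T_{RH}}{\partial\ln M}=-\frac{1+s}{2-s}.
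\end{equation}
With $|s|<1$, this proves Eq.~(\ref{bounds}).

It remains to show that Eq.~(\ref{trh}) describes the actual evolution,
\begin{equation}
\dot\rho_\phi+3H\rho_\phi=-\Gamma\rho_\phi,\qquad
\dot\rho_R+4H\rho_R=\Gamma\rho_\phi .
\end{equation}
Introduce $\Omega=\rho_R/(\rho_R+\rho_\phi)$ and
$v=\Gamma\rho_\phi/H\rho_R$, and let a prime now denote $d/d\ln a$, with $a$
the scale factor. Using $(\ln H)'=-(3+\Omega)/2$,
\begin{equation}
(\ln T)'=\frac v4-1,\qquad
\Omega'=\Omega(v-1+\Omega),\qquad
(\ln v)'=\frac{5+\Omega}{2}-s\left(1-\frac v4\right)-\frac{v}{1-\Omega}.
\end{equation}
Let $|s|<1$, with any dependence on $T$, and let $\Omega\le1/2$. For $v\le1$,
\[
(\ln v)'>\frac74+\frac\Omega2-\frac1{1-\Omega}\ge0 .
\]
For $v\ge14/5$,
\[
(\ln v)'<\frac52+\left|1-\frac v4\right|-v\le0 .
\]
The flow therefore points into the strip $1\le v\le14/5$ and cannot leave it.
Inside the strip $\Omega$ grows, and
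\begin{equation}
\label{cool}
-\frac34\le\frac{d\ln T}{d\ln a}\le-\frac3{10}.
\end{equation}
There is no plateau, for any collision term. While $\Omega\ll1$, the same
argument raises the lower edge of the strip to $v=2$, and the lower limit in
Eq.~(\ref{cool}) to $-1/2$. For constant $s$ the fixed point gives the known
law $T\propto a^{-3/(8-2s)}$ \cite{cgh}.

At inflaton--radiation equality, $\Gamma/H=v$ and $H=\sqrt2H_R$. The
logarithmic slope of $\Gamma/H_R$ is $s-2$, which lies between $-3$ and $-1$.
Hence, provided the equality temperature $T_{eq}$ is still in the kinetic
regime,
\begin{equation}
2^{1/6}\le\frac{T_{RH}}{T_{eq}}\le\frac{14\sqrt2}{5}<4 .
\end{equation}

For orientation, take Standard Model couplings near $10^9$~GeV:
$g_2=0.57$, $g_1=0.40$, $y_t=0.57$ and $\lambda\simeq0$. Then $\kappa=0.39$,
$r_2^2=3.9$ and $r_1^2=1.9$. Equation (\ref{lower}) gives
$\bar\gamma>5\times10^{-4}\,T$, and the ceiling is $T_{RH}\le1.13\,T_0$. These
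couplings are not very small, and top-quark processes may compete numerically
with Eq.~(\ref{gbar}). Such processes add a positive term to ${\cal C}$. They
can only increase $\bar\gamma$, and they are already covered by
Eqs.~(\ref{bounds}) and (\ref{cool}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We assume case III throughout, with the coupling of Sec.~II dominating the
dissipation.

\subsection{Gravitinos}

The comoving number of gravitinos produced per e-fold is proportional to
$a^3T^6/H\propto a^{9/2}T^6$. While the inflaton dominates, $T$ falls no
faster than $a^{-1/2}$, so this number grows at least as $a^{3/2}$. Production
is dominated by the end of reheating, and the yield is proportional to
$T_{RH}/M_{Pl}$.

In Ref.~\cite{knr} the gravitino limit became a limit on $M$ alone. In the
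first range of Eq.~(\ref{result}), the yield is larger than that estimate by a
factor of order
\begin{equation}
\frac{T_{RH}}{T_c}=\frac{2\bar\gamma}{T}\,\frac{T_0^2}{M^2}\gg1 .
\end{equation}
A light inflaton therefore does not solve the gravitino problem by itself, and
the coupling must also be limited. If nucleosynthesis requires $T_{RH}<T_*$,
then $T_0<\sqrt{2\kappa}\,T_*$ is sufficient, whatever the collision term.

\subsection{Number of e-folds}

The number of e-folds between horizon exit of a given scale and the end of
inflation contains the term $\frac13\ln T_{RH}$ \cite{book}. Relative to the
customary estimate it is shifted by
\begin{equation}
\Delta N_e=\frac16\ln R(T_{RH})\le\frac16\ln\frac1{2\kappa}.
\end{equation}
The upper limit is $0.04$ for the couplings quoted above. In the first range
of Eq.~(\ref{result}), $\Delta N_e=\frac13\ln(\bar\gamma T_0/mM)$, which grows
with the coupling. Complete blocking would give $\frac13\ln(T_c/T_0)$, which
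falls with it.

\subsection{Superheavy particles}

Consider a stable particle $Y$ of mass $M_Y\gg T_{RH}$, produced out of
equilibrium in pairs with $\langle\sigma v\rangle\propto M_Y^{-2}$. Suppose
that the plasma passes through $T\sim M_Y$ with linear response already valid.
The comoving number produced there is proportional to
$\langle\sigma v\rangle M_Y^6a^3/H$. During inflaton domination
$a^3\propto H^{-2}$, and $H\propto T^{4-s}$ for constant $s$. Dividing by the
entropy at reheating gives
\begin{equation}
\Omega_Y\propto\left(\frac{T_{RH}}{M_Y}\right)^{7-3s}.
\end{equation}
For $s=0$ this is the seventh power found in Ref.~\cite{ckr}. The exponent is
$4$ if the whole history lies in the first range of Eq.~(\ref{result}), and
$17/2$, up to logarithms, if it lies in the second. By Eq.~(\ref{general}) it
is always between $4$ and $10$. This power law replaces the exponential
suppression in $M_Y/M$ obtained in Ref.~\cite{knr}.

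%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When plasma masses forbid its decay into charged scalars, the inflaton
dissipates through the electric fields of the plasma. We have computed this
rate at leading order, including the vertex correction that makes it gauge
invariant and infrared finite. It is of the same order as the vacuum width
just beyond threshold, rises to a peak at $T\sim M/g^2$, and then falls as
$T^{-1/2}$ until $T\sim M/g^4$. The resulting reheating temperature is given
by Eq.~(\ref{result}). Far beyond threshold, positivity and a sum rule
constrain the reheating temperature and exclude a plateau for any collision
term.

We have not computed the coefficient of the $1/T$ law for $T\gg M/g^4$, which
requires the full collision operator of the hard particles. Nor have we
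computed the shape of the rate within $g^2T$ of threshold. At $T\sim M/g^2$
the rate is specified by an integral equation that we have solved only in its
two limits. Large-amplitude effects, including preheating, are outside our
treatment.

\begin{thebibliography}{99}

\bibitem{book} E. W. Kolb and M. S. Turner, {\it The Early Universe}
(Addison-Wesley, 1990).

\bibitem{knr} E. W. Kolb, A. Notari, and A. Riotto,
Phys. Rev. D 68, 123505 (2003), arXiv:hep-ph/0307241.

\bibitem{yok} J. Yokoyama, Phys. Lett. B 635, 66 (2006).

\bibitem{dk} M. Drewes, arXiv:1012.5380; M. Drewes and J. U. Kang,
Nucl. Phys. B 875, 315 (2013), arXiv:1305.0267.

\bibitem{mn} K. Mukaida and K. Nakayama, JCAP 01 (2013) 017,
arXiv:1208.3399; JCAP 03 (2013) 002, arXiv:1212.4985.

\bibitem{mmn} K. Minami, K. Mukaida, and K. Nakayama, arXiv:2510.02481.

\bibitem{bn} D. B\"odeker and J. Nienaber,
Phys. Rev. D 106, 056016 (2022), arXiv:2205.14166.

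\bibitem{bnt} A. Banerjee, N. H. Nguyen, and E. H. Tanin, arXiv:2512.05188.

\bibitem{bp} E. Braaten and R. D. Pisarski, Nucl. Phys. B 337, 569 (1990).

\bibitem{krs} U. Kraemmer, A. K. Rebhan, and H. Schulz,
Annals Phys. 238, 286 (1995), arXiv:hep-ph/9403301.

\bibitem{tt} M. H. Thoma and C. T. Traxler, Phys. Lett. B 378, 233 (1996),
arXiv:hep-ph/9601254. For the Standard Model Higgs width see
M. Eriksson and M. Laine, arXiv:2404.06116.

\bibitem{lebellac} M. Le Bellac, {\it Thermal Field Theory}
(Cambridge University Press, 1996).

\bibitem{jy} S. Jeon and L. G. Yaffe, Phys. Rev. D 53, 5799 (1996).

\bibitem{amy} P. Arnold, G. D. Moore, and L. G. Yaffe, JHEP 01 (2003) 030;
P. Arnold, C. Dogan, and G. D. Moore, Phys. Rev. D 74, 085021 (2006).

\bibitem{ll} L. D. Landau and E. M. Lifshitz, {\it Fluid Mechanics}, 2nd ed.
(Pergamon, 1987), Sec.~81.

\bibitem{ms} G. D. Moore and O. Saremi, JHEP 09 (2008) 015, arXiv:0805.4201.
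For spectral functions from leading-logarithmic diffusion see also
J. Hong and D. Teaney, arXiv:1003.0699.

\bibitem{cgh} R. T. Co, E. Gonzalez, and K. Harigaya, JCAP 11 (2020) 038.

\bibitem{ckr} D. J. H. Chung, E. W. Kolb, and A. Riotto,
Phys. Rev. D 60, 063504 (1999).

\end{thebibliography}
\end{document}
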